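\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title[Residual enstrophy of a particle system for Navier-Stokes]{The residual enstrophy of a stochastic-Lagrangian particle system for the Navier-Stokes equations}
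\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the particle system of Iyer and Mattingly, in which the expectation in the Constantin--Iyer formulation of the Navier-Stokes equations becomes an average over $N$ stochastic flows. They showed that for shear flows the expected enstrophy tends to $\frac1N$ times its initial value. For other flows they gave a lower bound on its limit superior.

We consider arbitrary $C^{1,\alpha}$ data on the two dimensional torus. We prove that at every time after an initial layer of length $O(\ln N)$, the expected enstrophy is $\frac1N(1+O(\Rey^2/N))$ times its initial value. Here $\Rey$ is the Reynolds number, the constant is absolute, and the error term is optimal. The limit inferior is positive for every $N$ and every viscosity, and time averages converge almost surely to exactly $\frac1N$ times the initial enstrophy. We also show that the system converges to the Navier-Stokes equations in $H^1$, uniformly on $[0,\infty)$, at the optimal rate $N^{-1/2}$. For fixed $N$, the existence of the limit $t\to\infty$ without averaging remains open.
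\end{abstract}
\maketitle

\section{Introduction}

Consider the Navier-Stokes equations
\begin{equation}\label{eNS}
\partial_tU+(U\cdot\nabla)U-\nu\Delta U+\nabla p=0,\qquad \nabla\cdot U=0
\end{equation}
on a periodic square of side $L$, with mean zero initial velocity $u_0$ and initial vorticity $\omega_0$. Constantin and Iyer \cite{CI} expressed the solution as an expectation over a stochastic flow whose drift is the solution itself. Iyer and Mattingly \cite{IM} studied the Monte Carlo version of this formula, in which $N$ flows with independent noises share a velocity $u$ obtained by averaging over them (equations \eqref{eFlow}--\eqref{eVort} below).

Solutions of \eqref{eNS} decay exponentially, but the particle system does not. Write $\omega=\curl u$, and let $\norm{\cdot}$ be the $L^2$ norm for normalized Lebesgue measure. For shear flows, \cite[Proposition 5.1]{IM} shows that $\E\,\omega_t(x)^2\to\frac1N\norm{\omega_0}^2$. For general data, \cite[Theorem 5.2]{IM} states that
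\begin{equation}\label{eIM}
\limsup_{t\to\infty}\E\norm{\nabla u_t}^2\geq\frac1{NL^2}\norm{u_0}^2 .
\end{equation}
That paper leaves open both the true long time level for general data and the problem of bounding the limit inferior. These are the questions we address.

Put
\[
\rho_t=\frac{N\,\E\norm{\nabla u_t}^2}{\norm{\nabla u_0}^2},\qquad
\gamma=\frac{4\pi^2\nu}{L^2},\qquad
\Rey=\frac{\norm{\omega_0}}{\gamma},
\]
so that $\rho_t\to1$ for shear flows. Our main result (Theorem \ref{tMain}) is that for all data, all $N$ and all $\nu>0$,
\begin{equation}\label{eIntroMain}
\abs{\rho_t-1}\leq C\Bigl(\frac{\Rey^2}{N}+Ne^{-\gamma t}\Bigr)
\qquad\text{and}\qquad
\rho_t\geq c\Bigl(1+\frac{\Rey^2}{N}\Bigr)^{-3}
\end{equation}
whenever $\gamma t\geq2+\ln N$. The constants $c,C>0$ are absolute. Thus the limits inferior and superior of $\E\norm{\nabla u_t}^2$ both equal $\frac1N\norm{\nabla u_0}^2+O(N^{-2})$, and the limit inferior is never zero. The term $\Rey^2/N$ in the first inequality is optimal up to an absolute factor for every $N\geq2$ (Proposition \ref{pSharp}).

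Averaging in time removes the error altogether. We show (Theorem \ref{tAverage}) that for every point $x$, almost surely,
\[
\lim_{T\to\infty}\frac1T\int_0^T\omega_t(x)^2\,dt=\lim_{T\to\infty}\frac1T\int_0^T\norm{\nabla u_t}^2\,dt=\frac1N\norm{\nabla u_0}^2 .
\]
The right side of \eqref{eIM} can accordingly be raised to $\frac1N\norm{\nabla u_0}^2$, which is attained by every shear flow.

We also revisit the limit $N\to\infty$. In \cite[Theorem 4.1]{IM} convergence is proved in $L^2$ on bounded time intervals. We show (Theorem \ref{tN}) that
\[
\frac{\norm{\nabla u_0}^2}{N}\leq\sup_{t\geq0}\E\norm{\nabla(u_t-U_t)}^2\leq Ce^{C\Rey^2}\,\frac{\norm{\nabla u_0}^2}{N}.
\]
In particular $\E\norm{\nabla u_t}^2\to0$ as $N$ and $t$ tend to infinity in either order. In this sense the two limits commute, despite the residual enstrophy (compare the abstract of \cite{IM}).

Later work on this system has mostly aimed at restoring the missing dissipation. Iyer and Novikov \cite{IN} prevented shocks in the Burgers analogue by resetting the flows, and Novikov and Shikh Khalil \cite{NS} used resetting to obtain complete dissipation in the present setting. Hochgerner \cite{H} found that a related Hamiltonian system may also fail to dissipate. The mean energy balance is in \cite{IM}, and \cite{NS} uses it together with the conservation of the enstrophy of each copy. The time average of $\rho_t$ follows at once from these two facts, so that part of Theorem \ref{tAverage} needs no new idea. The energy balance does not determine the enstrophy at a given time, however, and most of our work goes into \eqref{eIntroMain}. Uniform in time mean field limits are known for random point vortices \cite{GLM}. The entropy method used there needs a density for the particles, which is not available when each particle is a diffeomorphism.

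We stress that we do not prove $\rho_t\to1$ for fixed $N\geq2$ and general data. We expect this to be true. Our results show that $1$ is the only possible limit, and that any persistent oscillation around it has size $O(\Rey^2/N)$.

\section{The particle system}\label{sSystem}

In this section we recall the system and collect the identities used later. Spatial integrals are taken with respect to normalized measure on the torus, $(f,g)$ is the $L^2$ inner product, and $\norm{\cdot}_p$ is the $L^p$ norm. Let $\K=\nabla^\perp\Delta^{-1}$ be the Biot-Savart operator on mean zero functions, so that $\norm{\nabla\K f}=\norm f$.

Let $u_0\in C^{1,\alpha}$, $0<\alpha<1$, be deterministic, divergence free, of mean zero and not identically zero. Given independent planar Wiener processes $W^1,\dots,W^N$, the system of \cite{IM} in vorticity form is
\begin{gather}
\label{eFlow} X^i_t(x)=x+\int_0^tu_s(X^i_s(x))\,ds+\sqrt{2\nu}\,W^i_t,\qquad Y^i_t=(X^i_t)^{-1},\\
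\label{eVort} \omega^i_t=\omega_0\circ Y^i_t,\qquad \omega_t=\frac1N\sum_{i=1}^N\omega^i_t,\qquad u_t=\K\omega_t .
\end{gather}
By \cite[Theorem 3.5]{IM} it has a global adapted solution, with $u$ continuous in $(t,x)$ and bounded in $C^{1,\alpha}$ on bounded time intervals. This is the only result of \cite{IM} that we use. The flows preserve area. Hence each $\omega^i$ is a continuous $L^2$ valued process of spatial mean zero, with $\norm{\omega^i_t}_p=\norm{\omega_0}_p$ for all $p$, and $\norm{u_t}_\infty\leq C\norm{\omega_0}_\infty$.

Replacing $\omega_t(x)$ by $\gamma^{-1}\omega_{t/\gamma}(Lx/2\pi)$, we assume from now on that
\[
L=2\pi\qquad\text{and}\qquad\nu=1 .
\]
The formulas in the introduction follow by undoing this scaling. The Poincar\'e constant is now $1$, and $\Rey=\norm{\omega_0}$. We write
\[
a_t=\norm{\omega_t}=\norm{\nabla u_t},\qquad R=\frac{\norm{\omega_0}}{\sqrt N},\qquad t_N=1+\ln N,
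\]
so that $\rho_t=\E a_t^2/R^2$ and $a_t\leq\norm{\omega_0}$. The letters $c,C$ denote positive absolute constants. The letter $M$ denotes a continuous martingale, which may differ from one identity to the next.

Applying It\^o's formula to $(\omega^i_t,\phi)=(\omega_0,\phi\circ X^i_t)$ for smooth $\phi$ gives
\begin{equation}\label{eSPDE}
d\omega^i=(\Delta\omega^i-u\cdot\nabla\omega^i)\,dt-\sqrt2\,\nabla\omega^i\cdot dW^i
\end{equation}
in the sense of distributions. In the same way, $\theta^i_t=\omega^i_t(\cdot+\sqrt2W^i_t)$ is continuously differentiable in time with values in $H^{-1}$, and
\begin{equation}\label{eTheta}
\partial_t\theta^i=-(u\cdot\nabla\omega^i)(\cdot+\sqrt2W^i).
\end{equation}
Let $m$ be a Fourier multiplier with real even symbol such that $\Delta m$ is bounded on $L^2$. From \eqref{eTheta},
\begin{equation}\label{eCopy}
\partial_t(\omega^i,m\omega^i)=2(\omega^i,u\cdot\nabla m\omega^i).
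\end{equation}
Next we average \eqref{eSPDE} over $i$, apply It\^o's formula to each Fourier mode and sum. The sums converge because $\omega^i$ and $u\omega^i$ are bounded in $L^2$, and we obtain
\begin{equation}\label{eIto}
d(\omega,m\omega)=\Bigl[2(\omega,\Delta m\omega)-\frac2{N^2}\sum_i(\omega^i,\Delta m\omega^i)+2(\omega,u\cdot\nabla m\omega)\Bigr]dt+dM,
\end{equation}
where
\begin{equation}\label{eQV}
dM=\frac{2\sqrt2}{N}\sum_i(\omega^i,\nabla m\omega)\cdot dW^i,\qquad d\langle M\rangle\leq8R^2\norm{\nabla m\omega}^2\,dt .
\end{equation}
For $m=(-\Delta)^{-1}$ the nonlinear term vanishes, which leaves the energy balance
\begin{equation}\label{eEnergy}
d\norm u^2=2(R^2-a^2)\,dt+dM,\qquad d\langle M\rangle\leq8R^2\norm u^2\,dt .
\end{equation}

We cannot take $m=1$, since we have no control of $\nabla\omega^i$. We approach this case through the heat semigroup $S_r=e^{r\Delta}$. Recall that for $1\leq p\leq q\leq\infty$ and $j\in\{0,1,2\}$,
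\begin{equation}\label{eHeat}
\norm{\nabla^jS_rf}_q\leq C\bigl(1+r^{-j/2-1/p+1/q}\bigr)e^{-r}\norm f_p,
\end{equation}
provided $j\geq1$, or $f$ has mean zero, or $r\leq1$. For $r>0$ and mean zero $f,g,h\in L^2$, define
\[
T_r(f;g,h)=(g,\K f\cdot\nabla S_{2r}h)+(h,\K f\cdot\nabla S_{2r}g).
\]
This is a commutator of DiPerna--Lions type \cite{DL}. We use the two integrable weights
\[
\chi(r)=(1+r^{-1/2})e^{-2r},\qquad\psi(r)=(1+r^{-3/4})e^{-2r}.
\]

\begin{lemma}\label{lComm}
We have $\abs{T_r(f;g,h)}\leq C\chi(r)\norm f\norm g\norm h$.
\end{lemma}

The proof is given in Appendix \ref{aComm}.

\begin{lemma}\label{lHeat}
Fix $t>0$, and for $s<t$ let $q_s=\frac2{N^2}\sum_i\norm{\nabla S_{t-s}\omega^i_s}^2$. Then for $0\leq s_1\leq s_2\leq t$,
\begin{equation}\label{eq}
\int_{s_1}^{s_2}q_s\,ds\leq R^2+CR^2\int_{s_1}^{s_2}\chi(t-s)\,a_s\,ds .
\end{equation}
Further, on $[0,t]$ we have
\[
d\norm{S_{t-s}\omega_s}^2=\bigl[T_{t-s}(\omega_s;\omega_s,\omega_s)+q_s\bigr]ds+dM_s,
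\]
with $d\langle M\rangle_s\leq4q_s\norm{S_{t-s}\omega_s}^2\,ds$.
\end{lemma}

\begin{proof}
Take the time dependent multiplier $m=S_{2(t-s)}$. By \eqref{eCopy},
\[
\partial_s\norm{S_{t-s}\omega^i_s}^2=2\norm{\nabla S_{t-s}\omega^i_s}^2+T_{t-s}(\omega_s;\omega^i_s,\omega^i_s).
\]
Integrating, summing in $i$ and using Lemma \ref{lComm} gives \eqref{eq}. The second assertion is \eqref{eIto}--\eqref{eQV}, the time derivative of $m$ cancelling the first term in \eqref{eIto}. It extends to $s=t$ by \eqref{eq}, Lemma \ref{lComm} and the continuity of $\omega$ in $L^2$.
\end{proof}

The rest of the paper is arranged as follows. Section \ref{sMoments} bounds the second moment of the enstrophy at a fixed time. Section \ref{sN} treats the limit $N\to\infty$, and is independent of Section \ref{sMoments}. Section \ref{sT} contains the long time results.

\section{A moment bound for the enstrophy}\label{sMoments}

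In this section we pass from the time integrated information in \eqref{eEnergy} to a bound at a single time.

\begin{proposition}\label{pMoment}
For all $t\geq t_N$ we have $\E a_t^4\leq C(R^2+R^4)^2$.
\end{proposition}

No smallness of $R$ is assumed. We first show that, with high probability, the integral of $a^2$ over a short interval ending at $t$ is small. We then show that this smallness controls $a_t$. We start with an exponential estimate of a kind familiar for the randomly forced Navier-Stokes equations \cite{BKL,M}.

\begin{lemma}\label{lExp}
For $t\geq t_N$ we have $\E\exp\bigl(\frac1{4R^2}\int_{t-1}^ta_s^2\,ds\bigr)\leq e^{3/2}$.
\end{lemma}

\begin{proof}
Let $\xi=\norm u^2/R^2$. Then $\xi\leq a^2/R^2$ and $\xi_0\leq N$. By \eqref{eEnergy},
\[
d\xi=2(1-a^2/R^2)\,ds+dM,\qquad d\langle M\rangle\leq8\xi\,ds .
\]
For $s\leq t-1$ put $\lambda_s=\frac14e^{s-t+1}$. The drift of $e^{\lambda\xi}$ is at most
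\[
(\lambda\xi+2\lambda-2\lambda\xi+4\lambda^2\xi)e^{\lambda\xi}\leq2\lambda e^{\lambda\xi}.
\]
Hence $\E e^{\xi_{t-1}/4}\leq\exp(\lambda_0N+\frac12)\leq e$. For $s\geq t-1$ put $y_s=\xi_s+R^{-2}\int_{t-1}^sa^2$. The drift of $e^{y/4}$ is at most $(\frac14(2-\xi)+\frac14\xi)e^{y/4}=\frac12e^{y/4}$, so $\E e^{y_t/4}\leq e^{3/2}$.
\end{proof}

\begin{lemma}\label{lWindow}
There is an absolute constant $\beta_0\in(0,1]$ such that for $0<\beta\leq\beta_0$, $0<h\leq1$ and $t\geq t_N$,
\[
\Prob\Bigl(\int_{t-h}^ta_s^2\,ds>\beta\Bigr)\leq C\exp\Bigl(-\frac{c\beta}{R^2\sqrt h}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $\delta=\sqrt h$, $\kappa=1/h$ and $b=\beta/6$. If $\delta\geq\frac12$ the claim follows from Lemma \ref{lExp}, and if $4R^2\delta>b$ it is trivial. So assume $\delta<\frac12$ and $4R^2\delta\leq b$.

Let $\phi=(\kappa-\Delta)^{-1}\omega$, and define
\[
G=(\omega,\phi)=\kappa\norm\phi^2+\norm{\nabla\phi}^2,\qquad
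D=-(\omega,\Delta\phi)=\kappa\norm{\nabla\phi}^2+\norm{\Delta\phi}^2 .
\]
Then $a^2=\kappa G+D$. Since $(\phi,u\cdot\nabla\phi)=0$, integration by parts and Ladyzhenskaya's inequality give
\[
\abs{(\omega,u\cdot\nabla\phi)}=\Bigl\lvert\int\nabla u:\nabla\phi\otimes\nabla\phi\Bigr\rvert\leq Ca\norm{\nabla\phi}\norm{\Delta\phi}.
\]
Now $\norm{\nabla\phi}^2\leq\min(G,D/\kappa)$, so $a^2\norm{\nabla\phi}^2\leq2GD$. Thus \eqref{eIto}--\eqref{eQV} with $m=(\kappa-\Delta)^{-1}$ yield
\begin{equation}\label{eG}
dG\leq\bigl(2R^2-2D+C_0\sqrt G\,D\bigr)ds+dM,\qquad d\langle M\rangle\leq8R^2G\,ds,
\end{equation}
with an absolute constant $C_0\geq1$. We take $\beta_0=C_0^{-2}$.

Define
\[
\sigma=\inf\{s\geq t-2\delta:G_s\leq b\},\qquad\tau=\inf\{s\geq\sigma:G_s\geq4b\}.
\]
If $\sigma>t-\delta$, then $\int_{t-1}^ta^2\geq\kappa b\delta=b/\delta$. By Lemma \ref{lExp} this has probability at most $C\exp(-b/(4R^2\delta))$. The quadratic variation of $M$ on $[\sigma\wedge t,\tau\wedge t]$ is at most $64bR^2\delta$. By the exponential martingale inequality, the probability that $M-M_{\sigma\wedge t}$ exceeds $b$ on this interval is at most $\exp(-b/(128R^2\delta))$.

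Outside these two events, \eqref{eG} gives
\[
G_s+\int_\sigma^sD\leq b+4R^2\delta+b\leq3b\qquad\text{for }\sigma\leq s\leq\tau\wedge t .
\]
Hence $\tau>t$. Since $\sigma\leq t-\delta\leq t-h$, we conclude that $\int_{t-h}^ta^2\leq3b\kappa h+3b=\beta$.
\end{proof}

\begin{lemma}\label{lLocal}
There is an absolute constant $\beta\in(0,\beta_0]$ with the following property. Let $\Lambda\geq R^2$ and $0<h\leq t$ satisfy $\Lambda h\leq\beta$, and let $A$ be the event $\{\int_{t-h}^ta^2\leq\Lambda h\}$. Then $\E[a_t^8\one_A]\leq C\Lambda^4$.
\end{lemma}

\begin{proof}
Define
\[
\sigma=\inf\{s\geq t-h:a_s^2\leq\Lambda\},\qquad
\tau=\inf\Bigl\{s\geq\sigma:\int_\sigma^sa^2>\beta\Bigr\}.
\]
For $s\in I=[t-h,t]$ put
\[
\bar a_s=a_s\one_{\{\sigma\leq s\leq\tau\}},\qquad g_s=\bar a_s^2+\Lambda,\qquad
J_s=\int_{t-h}^s(s-r)^{-1/2}\,\bar a_rg_r\,dr .
\]
We always have $\int_I\bar a^2\leq\beta$. On $A$ we have $\sigma\leq t\leq\tau$, and so $\bar a_t=a_t$.

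Fix $s\in I$. Let $\Xi$ be the supremum of $\norm{S_{s-r}\omega_r}^2$ over $\sigma\leq r\leq\tau\wedge s$, with $\Xi=0$ if $\sigma>s$. Then $\Xi$ is bounded and $\bar a_s^2\leq\Xi$. Apply Lemma \ref{lHeat} with final time $s$ on this random interval. By Lemma \ref{lComm} and \eqref{eq}, the initial value and the drift contribute at most $C(\Lambda+J_s)$, and the martingale has quadratic variation at most $C\Xi(\Lambda+J_s)$. For $p\in\{4,6\}$ the Burkholder-Davis-Gundy inequality therefore gives
\[
\E\,\Xi^p\leq C\E(\Lambda+J_s)^p+C\E\bigl[\Xi^{p/2}(\Lambda+J_s)^{p/2}\bigr].
\]
Young's inequality now shows that
\begin{equation}\label{eg}
\E g_s^p\leq C(\Lambda^p+\E J_s^p).
\end{equation}

By the Hardy-Littlewood-Sobolev and H\"older inequalities in the time variable,
\[
\norm J_{L^6(I)}\leq C\norm{\bar ag}_{L^{3/2}(I)}\leq C\sqrt\beta\,\norm g_{L^6(I)}.
\]
Integrating \eqref{eg} with $p=6$ over $I$ gives $\E\int_Ig^6\leq Ch\Lambda^6+C\beta^3\E\int_Ig^6$. We fix $\beta$ so small that the last term can be absorbed. Finally, H\"older's inequality gives
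\[
J_t\leq\int_I(t-r)^{-1/2}g_r^{3/2}\,dr\leq Ch^{1/4}\Bigl(\int_Ig^6\Bigr)^{1/4}.
\]
So $\E J_t^4\leq Ch^2\Lambda^6\leq C\Lambda^4$, and \eqref{eg} with $p=4$ and $s=t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pMoment}]
Take $\beta$ from Lemma \ref{lLocal}. For $n\geq0$ let
\[
\Lambda_n=4^n(R^2+R^4),\qquad h_n=\min(1,\beta/\Lambda_n),\qquad
A_n=\Bigl\{\int_{t-h_n}^ta^2\leq\Lambda_nh_n\Bigr\}.
\]
Then $\Prob(A_n^c)\leq C\exp(-c2^n)$. If $h_n=1$ this follows from Lemma \ref{lExp} and $\Lambda_n\geq4^nR^2$. Otherwise it follows from Lemma \ref{lWindow} and $\sqrt{\Lambda_n}\geq2^nR^2$. In particular some $A_n$ occurs almost surely. Decomposing according to the first such $n$, and using the Cauchy-Schwarz inequality and Lemma \ref{lLocal}, we get
\[
\E a_t^4\leq C\Lambda_0^2+C\sum_{n\geq0}\Lambda_{n+1}^2\Prob(A_n^c)^{1/2}\leq C\Lambda_0^2 .\qedhere
\]
\end{proof}

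\section{Uniform convergence as $N\to\infty$}\label{sN}

In this section we compare $u$ with the solution $U$ of \eqref{eNS} with the same initial data. Let $\Omega=\curl U$. We recall \cite{CF} that $U\in C([0,\infty),H^1)$, and that the energy and enstrophy identities give
\begin{equation}\label{eNSfacts}
2\int_0^\infty\norm{\nabla U_t}^2\,dt\leq\norm{u_0}^2\leq\norm{\omega_0}^2,\qquad\norm{\Omega_t}\leq e^{-t}\norm{\omega_0}.
\end{equation}

\begin{theorem}\label{tN}
For every $N\geq1$,
\[
\frac{\norm{\omega_0}^2}N\leq\sup_{t\geq0}\E\norm{\nabla(u_t-U_t)}^2\leq Ce^{C\norm{\omega_0}^2}\,\frac{\norm{\omega_0}^2}N .
\]
\end{theorem}

The rate is thus optimal for each initial datum. We remark that no H\"older norm of the data enters the constant.

\begin{proof}
By \eqref{eEnergy}, $\frac1T\int_0^T\E a_t^2\,dt\to R^2$. Since $\norm{\Omega_t}\to0$, the lower bound follows.

For the upper bound let $v=u-U$. We begin with the energy method of \cite[Section 4]{IM}, keeping the dissipation. Average \eqref{eSPDE} over $i$, apply $\K$, and subtract \eqref{eNS}. The It\^o correction is the same as in \eqref{eEnergy}, so
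\[
\partial_t\E\norm v^2=\E\bigl[-2\norm{\nabla v}^2-2(v,(v\cdot\nabla)U)\bigr]+2R^2 .
\]
Ladyzhenskaya's inequality gives $2\abs{(v,(v\cdot\nabla)U)}\leq\norm{\nabla v}^2+C\norm{\nabla U}^2\norm v^2$. Hence
\[
\partial_t\E\norm v^2\leq(C\norm{\nabla U}^2-1)\E\norm v^2+2R^2,
\]
and Gronwall's lemma and \eqref{eNSfacts} show that
\begin{equation}\label{eL2}
\sup_{t\geq0}\E\norm{v_t}^2\leq2R^2e^{C\norm{\omega_0}^2}.
\end{equation}

To gain a derivative we use the mild form of the equation. With $\Theta=u\otimes v+v\otimes U$, it reads
\[
\omega_t-\Omega_t=z_t-\int_0^tS_r\curl\dv\Theta_{t-r}\,dr,\qquad
z_t=-\frac{\sqrt2}N\sum_i\int_0^t\nabla S_{t-s}\omega^i_s\cdot dW^i_s .
\]
By the It\^o isometry and \eqref{eq}, $\E\norm{z_t}^2\leq CR^2(1+\norm{\omega_0})$. Both $\norm{\nabla u}$ and $\norm{\nabla U}$ are at most $\norm{\omega_0}$, so the embedding $H^1\subset L^4$ gives
\[
\norm\Theta_{4/3}\leq C\norm{\omega_0}\norm v,\qquad\norm{\nabla\Theta}_{4/3}\leq C\norm{\omega_0}\norm{\nabla v}.
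\]
By \eqref{eHeat},
\[
\norm{S_r\curl\dv\Theta}\leq C\norm{\omega_0}\min\bigl(r^{-3/4}\norm{\nabla v},\,r^{-5/4}\norm v\bigr).
\]
Let $V=\sup_t(\E\norm{\nabla v_t}^2)^{1/2}$, which is at most $2\norm{\omega_0}$. Splitting the integral at $r=\delta$ and using \eqref{eL2}, we find
\[
V\leq CR(1+\norm{\omega_0})^{1/2}+C_1\norm{\omega_0}\Bigl(\delta^{1/4}V+\delta^{-1/4}R\,e^{C\norm{\omega_0}^2}\Bigr)
\]
with an absolute constant $C_1$. The choice $\delta^{1/4}=(2C_1\norm{\omega_0})^{-1}$ gives the result.
\end{proof}

\section{Behaviour as $t\to\infty$}\label{sT}

In this section $N$ is fixed. We begin with the statements that are exact: the value of time averages, and the fact that the choice of the point $x$ is eventually irrelevant.

\begin{theorem}\label{tAverage}
For all $s\geq0$ and $T>0$,
\begin{equation}\label{eCesaro}
\Bigl\lvert\frac1T\int_s^{s+T}\rho_t\,dt-1\Bigr\rvert\leq\frac{1+Ne^{-2s}}{2T}.
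\end{equation}
In particular $\liminf\rho_t\leq1\leq\limsup\rho_t$. For every point $x$ and every $t\geq N$,
\begin{equation}\label{ePoint}
\bigl\lvert\E\,\omega_t(x)^2-\E\norm{\omega_t}^2\bigr\rvert\leq Ce^{-t/N}\,\E\norm{\omega_t}^2,
\end{equation}
and the same holds for each $\omega^i$. Finally, for every $x$, almost surely,
\begin{equation}\label{eAS}
\lim_{T\to\infty}\frac1T\int_0^T\omega_t(x)^2\,dt=\lim_{T\to\infty}\frac1T\int_0^T\norm{\omega_t}^2\,dt=\frac{\norm{\omega_0}^2}N .
\end{equation}
\end{theorem}

The shear flow computation in \cite{IM} rests on two properties, which are left open there for general flows. The first is that $\E\,\omega^i_t(x)^2\to\norm{\omega_0}^2$, and \eqref{ePoint} proves it in full. The second is decorrelation of distinct copies, to which we return after Theorem \ref{tMain}.

\begin{remark*}
The proof of \eqref{eIM} in the arXiv version of \cite{IM} uses conservation of $\norm{u^i_t}$, where $u^i$ is the velocity of the $i^\text{th}$ copy. The term dropped in that computation is $\int u^i\cdot(u^i\cdot\nabla)u$, and we see no reason for it to vanish. In two dimensions \eqref{eCesaro} and the Poincar\'e inequality give \eqref{eIM} without this step.
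\end{remark*}

\begin{proof}[Proof of Theorem \ref{tAverage}]
With $\xi=\norm u^2/R^2$, the balance \eqref{eEnergy} gives
\[
\partial_t\E\xi_t=2(1-\rho_t)\leq2(1-\E\xi_t).
\]
The inequality shows that $0\leq\E\xi_t\leq1+Ne^{-2t}$, and integrating the equality then gives \eqref{eCesaro}. The martingale in \eqref{eEnergy} has quadratic variation $O(T)$ on $[0,T]$, so $M_T/T\to0$ almost surely. Since $\norm u$ is bounded, the second equality in \eqref{eAS} follows.

For the pointwise statements we separate the common part of the noise. Let
\[
B=\frac{\sqrt2}N\sum_iW^i,\qquad w^i=\sqrt2W^i-B .
\]
These processes are jointly Gaussian and $B$ is uncorrelated with each $w^i$, so $B$ is independent of $w=(w^1,\dots,w^N)$. The flows $X^i-B$ solve \eqref{eFlow}--\eqref{eVort} with $w^i$ in place of $\sqrt2W^i$, and the corresponding vorticity is $\tilde\omega_t=\omega_t(\cdot+B_t)$. By Lemma \ref{lPaths} these flows are measurable functions of $w$. Hence $\tilde\omega$ is independent of $B$, and
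\[
\E\,\omega_t(x)^2=\E\bigl[S_{t/N}(\tilde\omega_t^2)(x)\bigr].
\]
For $r\geq1$ the kernel of $S_r$ differs from $1$ by at most $Ce^{-r}$. This proves \eqref{ePoint}, and the same argument applies to $\omega^i$.

Now let $f_t=\tilde\omega_t^2-\norm{\tilde\omega_t}^2$, which has mean zero and is bounded by $\norm{\omega_0}_\infty^2$. For $s\leq t$, conditioning on $w$ and $B_s$ gives
\[
\bigl\lvert\E\bigl[f_s(x-B_s)f_t(x-B_t)\bigr]\bigr\rvert
\leq\norm{\omega_0}_\infty^2\,\E\norm{S_{(t-s)/N}f_t}_\infty\leq C\norm{\omega_0}_\infty^4e^{-(t-s)/N}.
\]
So $\frac1T\int_0^T(\omega_t(x)^2-\norm{\omega_t}^2)\,dt$ has second moment $O(1/T)$. It tends to zero almost surely along $T=n^2$, and then along all $T$ because the integrand is bounded.
\end{proof}

We now turn to the main result, in which there is no averaging in time.

\begin{theorem}\label{tMain}
There are absolute constants $c,C>0$ such that for every initial datum, every $N\geq1$ and every $t\geq2+\ln N$,
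\begin{equation}\label{eMain}
\abs{\rho_t-1}\leq C\bigl(R^2+Ne^{-t}\bigr)
\end{equation}
and
\begin{equation}\label{eLower}
\rho_t\geq\frac c{(1+R^2)^3}.
\end{equation}
\end{theorem}

By \eqref{ePoint}, the resulting bounds on the limits inferior and superior also hold for $N\E\,\omega_t(x)^2/\norm{\omega_0}^2$, at every $x$. The copies are exchangeable by Lemma \ref{lPaths}, so for $i\neq j$
\[
\E(\omega^i_t,\omega^j_t)=\frac{\rho_t-1}{N-1}\,\norm{\omega_0}^2 .
\]
Thus two copies eventually have correlation $O(N^{-2})$, although each acts on the other with strength $1/N$.

To prove \eqref{eMain} we apply Duhamel's formula twice to the off-diagonal part of the enstrophy. The first application produces a cubic expression. In each of its terms some copy occurs exactly once, so the noise alone would drive its expectation to zero. The second application exploits this and leaves a quartic remainder.

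For $r>0$ and $\ell\geq0$ define
\[
P_{r,\ell}(f,g,h)=T_r(S_\ell f;S_\ell g,S_\ell h),\qquad Q_{r,\ell}(f,h)=T_r(f;f,S_{2\ell}h).
\]
Given a divergence free, mean zero field $v\in H^1\cap L^\infty$, let $\D_v$ denote the derivative of such an expression when each of its arguments $f$ moves in the direction $-v\cdot\nabla f\in H^{-1}$.

\begin{lemma}\label{lPQ}
For $r,\ell>0$, the forms $P_{r,\ell}$ and $Q_{r,\ell}$ are continuous polynomials of their arguments in the mean zero subspace of $H^{-1}$. For mean zero $f,g,h\in L^2$,
\begin{align*}
\abs{\D_vP_{r,\ell}(f,g,h)}&\leq C\psi(r)\psi(\ell)\norm{\nabla v}\norm f\norm g\norm h,\\
\abs{\D_vQ_{r,\ell}(f,h)}&\leq C\psi(r)\psi(\ell)\norm{\nabla v}\norm f^2\norm h .
\end{align*}
\end{lemma}

This lemma is also proved in Appendix \ref{aComm}. For $\mathbf f=(f_1,\dots,f_N)$ put
\begin{align*}
F_r(\mathbf f)&=\frac1{N^2}\sum_{i\neq j}(f_i,S_{2r}f_j),\\
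H_{r,\ell}(\mathbf f)&=\frac1{N^3}\sum_{i,j,k\text{ distinct}}P_{r,\ell}(f_k,f_i,f_j)+\frac2{N^3}\sum_{i\neq j}Q_{r,\ell}(f_i,f_j),\\
\Gamma_{r,\ell}(\mathbf f)&=\D_vH_{r,\ell}(\mathbf f)\quad\text{with}\quad v=\frac1N\sum_n\K f_n ,
\end{align*}
and write $\bom=(\omega^1,\dots,\omega^N)$.

\begin{lemma}\label{lExpansion}
For $0\leq s\leq t$,
\begin{multline}\label{eExpansion}
\E a_t^2-R^2=\E F_{t-s}(\bom_s)+\int_0^{t-s}\E H_{r,t-s-r}(\bom_s)\,dr\\
+\int_0^{t-s}\int_0^{t-s-r}\E\Gamma_{r,\ell}(\bom_{t-r-\ell})\,d\ell\,dr .
\end{multline}
Further, at every time,
\begin{equation}\label{eFHG}
\begin{gathered}
\abs{F_r(\bom)}\leq e^{-2r}(a^2+R^2),\qquad
\abs{H_{r,\ell}(\bom)}\leq C\chi(r)e^{-2\ell}(a+R)^3,\\
\abs{\Gamma_{r,\ell}(\bom)}\leq C\psi(r)\psi(\ell)(a+R)^4 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
We start with the bounds. The first follows from
\[
F_r(\bom)=\norm{S_r\omega}^2-\frac1{N^2}\sum_i\norm{S_r\omega^i}^2,
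\]
which also shows that $F_0(\bom)=a^2-R^2$. For any trilinear form $P$, inclusion-exclusion gives
\begin{multline*}
\sum_{i,j,k\text{ distinct}}P(\omega^k,\omega^i,\omega^j)=N^3P(\omega,\omega,\omega)+2\sum_iP(\omega^i,\omega^i,\omega^i)\\
-N\sum_i\bigl[P(\omega,\omega^i,\omega^i)+P(\omega^i,\omega,\omega^i)+P(\omega^i,\omega^i,\omega)\bigr].
\end{multline*}
Since $\norm{\omega^i}=\sqrt NR$, this is at most $N^3(a^3+2R^3+3aR^2)$ times the norm of $P$ on $L^2$. Likewise, if $Q(f,h)$ is linear in $h$ and bounded by $\norm f^2\norm h$, then
\[
\Bigl\lvert\sum_{i\neq j}Q(\omega^i,\omega^j)\Bigr\rvert=\Bigl\lvert\sum_iQ(\omega^i,N\omega-\omega^i)\Bigr\rvert\leq N^3(aR^2+R^3).
\]
Applying this to $P_{r,\ell}$ and $Q_{r,\ell}$, and using Lemma \ref{lComm}, bounds $H$. Applying it to $\D_vP_{r,\ell}$ and $\D_vQ_{r,\ell}$ with $v=u$, and using Lemma \ref{lPQ}, bounds $\Gamma$.

For $i\neq j$ the processes $\omega^i$ and $\omega^j$ have no cross variation. So \eqref{eSPDE} gives, for $\sigma<t$,
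\[
\partial_\sigma\E(\omega^i_\sigma,S_{2(t-\sigma)}\omega^j_\sigma)=\E T_{t-\sigma}(\omega_\sigma;\omega^i_\sigma,\omega^j_\sigma).
\]
Insert $\omega=\frac1N\sum_k\omega^k$, and separate the terms with $k\in\{i,j\}$. As $T_r$ is symmetric in its last two arguments, $\partial_\sigma\E F_{t-\sigma}(\bom_\sigma)=\E H_{t-\sigma,0}(\bom_\sigma)$. Hence
\begin{equation}\label{eFirst}
\E a_t^2-R^2=\E F_{t-s}(\bom_s)+\int_0^{t-s}\E H_{r,0}(\bom_{t-r})\,dr .
\end{equation}

Now fix $r$, and let $\ell=t-r-\sigma$. We claim that while $\ell>0$,
\begin{equation}\label{eSecond}
\partial_\sigma\E H_{r,\ell}(\bom_\sigma)=\E\Gamma_{r,\ell}(\bom_\sigma).
\end{equation}
The process $S_\ell\omega^i_\sigma$ has drift $-S_\ell(u\cdot\nabla\omega^i)$, and its martingale part is driven by $W^i$ alone. So for distinct indices the drift of $P_{r,\ell}(\omega^k,\omega^i,\omega^j)$ is $\D_uP_{r,\ell}(\omega^k,\omega^i,\omega^j)$. For the remaining terms, translation invariance gives
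\[
Q_{r,\ell}(\omega^i,\omega^j)=Q_{r,\ell}\bigl(\theta^i,\theta^j(\cdot-b)\bigr),\qquad b=\sqrt2(W^j-W^i).
\]
The right side is a smooth function of $(\theta^i,\theta^j,b,\ell)\in H^{-1}\times H^{-1}\times\R^2\times(0,\infty)$, and it satisfies $\partial_\ell=2\Delta_b$. Since $b$ has generator $2\Delta_b$, the It\^o correction cancels the derivative in $\ell$. By \eqref{eTheta} the remaining drift is $\D_uQ_{r,\ell}(\omega^i,\omega^j)$. For $\ell$ bounded away from zero all the stochastic integrands are bounded, and \eqref{eSecond} follows.

Integrate \eqref{eSecond} over $s\leq\sigma<t-r$. The endpoint $\ell=0$ is reached using \eqref{eFHG} and the continuity of $\bom$ in $L^2$. Substituting the result in \eqref{eFirst} gives \eqref{eExpansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
If $R\geq1$, Proposition \ref{pMoment} gives $0\leq\rho_t\leq CR^2$, and \eqref{eMain} follows. If $R\leq1$, it gives $\E(a_s+R)^p\leq CR^p$ for $p\in\{2,3,4\}$ and $s\geq t_N$. We use Lemma \ref{lExpansion} with $s=t_N$. Since $\psi$ is integrable and $\int_0^T\chi(r)e^{-2(T-r)}\,dr\leq Ce^{-T}$, we obtain
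\[
\abs{\E a_t^2-R^2}\leq C(R^2+R^3)e^{-(t-t_N)}+CR^4 .
\]
Dividing by $R^2$ proves \eqref{eMain}.

For \eqref{eLower} we run the backward heat flow at an artificially high speed. Let $0<\eta\leq\frac12$. For $s\in[t-\eta,t]$ put $r=(t-s)/\eta\in[0,1]$, and
\[
\Phi_s=\norm{S_r\omega_s}^2-\frac\eta{N^2}\sum_i\norm{S_r\omega^i_s}^2 .
\]
We compute the drift from \eqref{eCopy} and \eqref{eIto}. The terms $\norm{\nabla S_r\omega^i}^2$ cancel, and what remains is
\[
\Bigl(\frac2\eta-2\Bigr)\norm{\nabla S_r\omega}^2+2\bigl(S_r(u\omega),\nabla S_r\omega\bigr)-\frac\eta{N^2}\sum_iT_r(\omega;\omega^i,\omega^i).
\]
Since $\frac2\eta-2\geq\frac1\eta$, the first two terms sum to at least $-\eta\norm{S_r(u\omega)}^2$. By \eqref{eHeat},
\[
\norm{S_r(u\omega)}\leq Cr^{-1/4}\norm{u\omega}_{4/3}\leq Cr^{-1/4}a^2 .
\]
Together with Lemma \ref{lComm}, this bounds the drift below by $-C\eta r^{-1/2}(a^4+aR^2)$. By Proposition \ref{pMoment}, $\E(a^4+aR^2)\leq CR^2(1+R^2)^3$ on $[t-\eta,t]$. Also $\Phi_t=a_t^2-\eta R^2$ and $\Phi_{t-\eta}\geq-e^{-2}\eta R^2$. Integrating in $s$, we get
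\[
\E a_t^2\geq(1-e^{-2})\eta R^2-C\eta^2R^2(1+R^2)^3 .
\]
Taking $\eta$ to be a small absolute multiple of $(1+R^2)^{-3}$ proves \eqref{eLower}.
\end{proof}

We conclude by evaluating the quartic term for a cellular flow.

\begin{proposition}\label{pSharp}
Fix $N\geq2$. Let $\omega_0=\epsilon(\cos x_1+\cos x_2)$ and $t=\epsilon^{-1/2}$. Then
\[
\lim_{\epsilon\to0}\frac{\rho_t-1}{R^2}=\frac{N-1}{8N}.
\]
\end{proposition}

Here $R^2=\epsilon^2/N$, so $Ne^{-t}=o(R^2)$, and the limit is at least $\frac1{16}$. Hence for each $N\geq2$ the term $R^2$ in \eqref{eMain} is optimal up to an absolute factor. The example involves a large finite time, and is consistent with $\rho_t\to1$.

\begin{proof}
Let $\zeta=\cos x_1+\cos x_2$. We use \eqref{eExpansion} with $s=0$, where the first two terms are $O(e^{-t})=o(\epsilon^4)$. Since $\norm u_\infty\leq C\epsilon$, equation \eqref{eFlow} gives
\[
\bigl\lVert\epsilon^{-1}\omega^i_s-\zeta(\cdot-\sqrt2W^i_s)\bigr\rVert_\infty\leq C\epsilon^{1/2}\qquad\text{for }s\leq t .
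\]
By Lemma \ref{lPQ} and polarization, the quartic form $\Gamma_{r,\ell}$ is locally Lipschitz for the $L^2$ norm. Brownian motion equidistributes on the torus. Therefore \eqref{eFHG} and dominated convergence give
\[
\lim_{\epsilon\to0}\epsilon^{-4}(\E a_t^2-R^2)=\int_0^\infty\!\!\int_0^\infty\E\Gamma_{r,\ell}(\zeta_1,\dots,\zeta_N)\,d\ell\,dr,
\]
where the $\zeta_i$ are independent, uniformly distributed translates of $\zeta$.

Expand $\Gamma=\frac1N\sum_n\D_{\K\zeta_n}H$. As $\E\zeta_i=0$, any term in which some index occurs exactly once has mean zero. Only the terms $\D_{\K\zeta_j}Q(\zeta_i,\zeta_j)$ remain. With $f=\zeta_1$ and $h=\zeta_2$, this means that
\[
\E\Gamma_{r,\ell}=\frac{2(N-1)}{N^3}\,\E\,\D_{\K h}Q_{r,\ell}(f,h).
\]
Since $\Delta f=-f$ and $\Delta h=-h$, we have $\K h\cdot\nabla h=0$, and
\[
\varphi:=-\K h\cdot\nabla f=\K f\cdot\nabla h=\partial_1h\,\partial_2f-\partial_2h\,\partial_1f .
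\]
From the last expression, $\Delta\varphi=-2\varphi$ and $\E\norm\varphi^2=\frac12$. For any mean zero $g$, integration by parts gives
\[
Q_{r,\ell}(g,h)=e^{-2\ell}\bigl(e^{-2r}g-S_{2r}g,\ \K g\cdot\nabla h\bigr).
\]
The first entry vanishes at $g=f$. Differentiating there in the direction $\varphi$ yields
\[
\D_{\K h}Q_{r,\ell}(f,h)=e^{-2\ell}(e^{-2r}-e^{-4r})\norm\varphi^2 .
\]
The expectation of this has integral $\frac1{16}$ over $r,\ell>0$. Hence $\epsilon^{-4}(\E a_t^2-R^2)\to\frac{N-1}{8N^3}$, and the claim follows from $R^4=\epsilon^4/N^2$.
\end{proof}

\appendix
\section{Commutator estimates}\label{aComm}

In this appendix we prove the two deterministic estimates used above.

\begin{proof}[Proof of Lemma \ref{lComm}]
Let $v=\K f$. For $r\geq1$ the claim follows from $\norm v\leq\norm f$ and $\norm{\nabla S_{2r}h}_\infty\leq Ce^{-2r}\norm h$. For $r\leq1$ let $p(z)=(8\pi r)^{-1}e^{-\abs z^2/8r}$ on $\R^2$. Since $\nabla p$ is odd,
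\[
T_r(f;g,h)=\int_{\R^2}\int\nabla p(z)\cdot\bigl(v(x)-v(x-z)\bigr)\,g(x)h(x-z)\,dx\,dz .
\]
Apply the Cauchy-Schwarz inequality for the measure $\abs{\nabla p(z)}\,dx\,dz$. On one hand,
\[
\int_{\R^2}\abs{\nabla p(z)}\,\norm{v-v(\cdot-z)}^2\,dz\leq\norm f^2\int_{\R^2}\abs z^2\abs{\nabla p(z)}\,dz\leq Cr^{1/2}\norm f^2 .
\]
On the other, the periodization of $\abs{\nabla p}$ is bounded by $Cr^{-3/2}$, so
\[
\int_{\R^2}\int\abs{\nabla p(z)}\,g(x)^2h(x-z)^2\,dx\,dz\leq Cr^{-3/2}\norm g^2\norm h^2 .
\]
The square root of the product is $Cr^{-1/2}\norm f\norm g\norm h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lPQ}]
Write $\dot f=-\dv(vf)$. We have $\norm{vf}_{4/3}\leq C\norm{\nabla v}\norm f$. So \eqref{eHeat} and the boundedness of the Calder\'on-Zygmund operator $\K\dv$ on $L^{4/3}$ give
\begin{equation}\label{eDot}
\norm{S_\ell\dot f}\leq C(1+\ell^{-3/4})e^{-\ell}\norm{\nabla v}\norm f,\qquad
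\norm{\K\dot f}_{4/3}\leq C\norm{\nabla v}\norm f .
\end{equation}
Since $S_\ell$ maps $H^{-1}$ to $L^2$, the assertions about $P_{r,\ell}$ follow from Lemma \ref{lComm} and the first inequality in \eqref{eDot}. So does the bound on the part of $\D_vQ_{r,\ell}$ in which $h$ is differentiated.

For the rest, let $w=\K f$. The identity $w\cdot\nabla f=\curl\dv(w\otimes w)$ and integration by parts give
\[
Q_{r,\ell}(f,h)=-\int w\otimes w:\nabla\nabla^\perp S_{2r+2\ell}h-(S_{2r}f,\,w\cdot\nabla S_{2\ell}h).
\]
This is continuous on $H^{-1}\times H^{-1}$. With $\dot w=\K\dot f$, its derivative in $f$ in the direction $\dot f$ is bounded by
\[
C\norm{\dot w}_{4/3}\norm w_4\norm{\nabla^2S_{2r+2\ell}h}_\infty
+\Bigl(\norm{S_{2r}\dot f}\norm w_4+\norm{S_{2r}f}_\infty\norm{\dot w}_{4/3}\Bigr)\norm{\nabla S_{2\ell}h}_4 .
\]
Now $\norm w_4\leq C\norm f$. By \eqref{eHeat} and $(r+\ell)^{-3/2}\leq(r\ell)^{-3/4}$,
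\begin{gather*}
\norm{\nabla^2S_{2r+2\ell}h}_\infty\leq C\psi(r)\psi(\ell)\norm h,\\
\norm{S_{2r}f}_\infty\leq C\psi(r)\norm f,\qquad\norm{\nabla S_{2\ell}h}_4\leq C\psi(\ell)\norm h .
\end{gather*}
Combining these with \eqref{eDot} completes the proof.
\end{proof}

\section{Dependence on the driving paths}\label{aPaths}

In this appendix we check that the solution is a function of the noise. The argument is the usual Lagrangian proof of uniqueness for the Euler equations \cite[Chapter 2]{MP}. Let $w=(w^1,\dots,w^N)$ be continuous paths starting at $0$. By a solution driven by $w$ we mean a solution of \eqref{eFlow}--\eqref{eVort} with $w^i$ in place of $\sqrt{2\nu}\,W^i$, whose velocity is continuous, and is Lipschitz in space uniformly on bounded time intervals.

\begin{lemma}\label{lPaths}
There is at most one solution driven by $w$. On the set of paths for which a solution exists, $X^i_t-\mathrm{id}\in L^1$ depends continuously on $w$ for the uniform norm on $[0,t]$.
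\end{lemma}

\begin{proof}
Let $k$ be the kernel of $\K$, and let $\mu(s)=s\ln(e+1/s)$, which is increasing and concave. The kernel is smooth away from the origin, near which $\abs{k(x)}\leq C\abs x^{-1}$ and $\abs{\nabla k(x)}\leq C\abs x^{-2}$. Hence $\norm{k(\cdot-z)-k}_1\leq C\mu(\abs z)$.

Let $X,\hat X$ be solutions driven by $w,\hat w$, and put $d_s=\max_i\norm{X^i_s-\hat X^i_s}_1$. Since
\[
u_s(x)=\frac1N\sum_i\int k(x-X^i_s(y))\,\omega_0(y)\,dy,
\]
Jensen's inequality gives $\norm{u_s-\hat u_s}_1\leq C\norm{\omega_0}_\infty\mu(d_s)$. As $\hat X^i$ preserves area, for $s\leq t$ we have
\[
d_s\leq\max_i\sup_{[0,t]}\abs{w^i-\hat w^i}+\Bigl(\sup_{[0,t]}\norm{\nabla u}_\infty+C\norm{\omega_0}_\infty\Bigr)\int_0^s\mu(d_r)\,dr .
\]
Both claims now follow from Osgood's lemma.
\end{proof}

\end{document}
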